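# A random target is not attainable: a short proof that the Euler equations are not exactly controllable by a finite-dimensional force

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shirikyan proved that the attainable set of the 2D Euler equations, with $C^s$ data and a finite-dimensional control, contains no ball of divergence-free $C^{s+\gamma}$ fields when $s>2$ and $0\le\gamma<1$. We give a short, self-contained proof. If an explicit series of bumps with random signs is added to any target, one energy inequality and a union bound show that the result is almost surely unattainable. The proof uses no well-posedness theory, vorticity, Schauder estimates, entropy theorems for function spaces, or Baire theorem. It works in every dimension $d\ge2$.

## 1. Introduction

On $\mathbb T^d=\mathbb R^d/2\pi\mathbb Z^d$, consider the system

$$
\dot u+u\cdot\nabla u+\nabla p=h+\eta,\qquad \operatorname{div}u=0,\qquad u(0)=u_0. \tag{1}
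$$

The data $u_0$, $h$ and $T>0$ are fixed. The control $\eta$ ranges over $L^1(0,T;E)$, where $E$ is a finite-dimensional space of vector fields. We write $C^s$ and $H^r$ for the Hölder and Sobolev spaces of vector fields, and $C^s_\sigma$ for the divergence-free fields in $C^s$.

**Theorem 1** (Shirikyan [S, Theorem 3.2]). *Let $d=2$ and let $s>2$ be a non-integer. Let $u_0\in C^s_\sigma$ and $h\in L^1(0,T;C^s)$, and let $E\subset C^s$ be finite-dimensional. If $0\le\gamma<1$, then every ball of $C^{s+\gamma}_\sigma$ contains a field that is not the final value $u(T)$ of any solution $u\in L^\infty(0,T;C^s)$ of (1) with $\eta\in L^1(0,T;E)$.*

The "Main Theorem" in the introduction of [S] is the case $\gamma=0$, $h=0$.

### Earlier work

Agrachev and Sarychev [AS] showed that the 2D system is approximately controllable for a suitable $E$. Shirikyan proved Theorem 1 by comparing the Kolmogorov $\varepsilon$-entropies of attainable sets and Hölder balls.

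Nersisyan [N, Theorem 7.1] adapted that proof to $d=3$ and $H^k$ data, with $k\ge4$ an integer. He showed that the union of the attainable sets over all times contains no ball of divergence-free $H^{k+\gamma}$ fields for $\gamma<2$. The method was also applied to the Schrödinger equation in [NN]. I know of no other proof of Theorem 1. The compactness obstruction of Ball, Marsden and Slemrod [BMS] does not apply in $C^{s+\gamma}$, as Remark 3 below shows.

### What is new

We deduce Theorem 1 from the following stronger statement, which is easier to prove.

**Theorem 2.** *Let $d\ge2$, $r>d/2$ and $r<\alpha<r+d$. There is a random field $\xi$, given by (5) below, which takes values in a compact subset of $C^\alpha_\sigma$ and has the following property.*

*Let $T>0$, let $u_0\in H^{r+1}$ be divergence-free, let $h\in L^1(0,T;H^r)$, and let $E\subset H^{r+1}$ be finite-dimensional. Let $\mathcal A$ be the set of final values $u(T)$ of all solutions $u\in L^\infty(0,T;H^{r+1})$ of (1) with $\eta\in L^1(0,T;E)$. Then, for every $v\in H^r$ and every $\delta>0$,*

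$$
v+\delta\xi\notin\mathcal A\quad\text{almost surely.}
$$

**Theorem 2 implies Theorem 1.** Put $\alpha=s+\gamma$. Since $s>2$ and $\gamma<1$, we can choose $r$ with

$$
\max(1,\alpha-2)<r<s-1.
$$

Then $C^s\subset H^{r+1}$, so Theorem 2 applies, and $\mathcal A$ contains all the final values in Theorem 1. Let $v$ be the centre of the given ball. For small $\delta$, every value of $v+\delta\xi$ lies in the ball, and almost every value is unattainable. ∎

Three changes make the proof simpler than those in [S] and [N].

1. **The bound on the solution is made part of the decomposition of $\mathcal A$.** We then only compare solutions that are already given. The solution operator disappears, and with it the Wolibner–Kato existence theorem and its uniform bounds.
2. **Solutions are compared in a Hilbert norm, even for Hölder data and targets.** The strict inequalities $s>2$ and $\gamma<1$ leave room for this. One energy inequality replaces the Hölder stability estimate of [S], which uses vorticity, the Lagrangian flow, Schauder theory and approximation by smooth solutions.
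3. **The unattainable target is written down, with random signs.** A coin-tossing estimate replaces the entropy asymptotics for Hölder or Sobolev balls, and their transfer between Hölder norms by fractional powers of $1-\Delta$. A countable union of null sets replaces the Baire theorem, the compactness of balls of controls, and the closedness of their images.

The guiding idea, that there are fewer controls than targets at a given resolution, remains Shirikyan's, as does the discretisation in time. Stability with respect to the primitive of the control comes from [AS] and [S], and is proved by integer-order energy estimates in [N]. Signed bumps go back to Kolmogorov and Tikhomirov [KT]. Testing a set against a random series is a standard device in the theory of prevalence [HSY, EJ]. The proof below relies on no result from these papers.

## 2. Notation and two textbook facts

Let $\Lambda=(1-\Delta)^{1/2}$. The norm of $H^r$ is $\|f\|_r=\|\Lambda^rf\|_{L^2}$, and its scalar product is $(\cdot,\cdot)_r$. The Leray projection $\Pi$ onto divergence-free fields is an orthogonal projection in every $H^r$. Put $B(a,b)=\Pi(a\cdot\nabla b)$.

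We use two classical facts, whose short proofs are recalled in the Appendix. First, $C^s$ embeds continuously in $H^\rho$ for $0\le\rho<s$. Second, for $r>d/2$ and divergence-free $a,b\in H^{r+1}$,

$$
\|B(a,b)\|_r\le C\|a\|_r\|b\|_{r+1},\qquad |(B(a,b),b)_r|\le C\|a\|_{r+1}\|b\|_r^2. \tag{2}
$$

Solutions of (1) are understood in the sense of distributions. Applying $\Pi$ shows that a solution $u\in L^\infty(0,T;H^{r+1})$ satisfies

$$
\dot u+B(u,u)=\Pi h+\Pi\eta. \tag{3}
$$

In particular, $u$ is absolutely continuous with values in $H^r$, so $u(T)$ is well defined. All diameters and closures below are taken in $H^r$, unless stated otherwise.

## 3. Proof of Theorem 2

### Step 1. Attainable states fall into few small classes

For $m\in\mathbb N$, let $\mathcal A_m$ be the set of final values of solutions with

$$
\|u\|_{L^\infty(0,T;H^{r+1})}\le m,\qquad \int_0^T\|\eta\|_{r+1}\,dt\le m. \tag{4}
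$$

Then $\mathcal A=\bigcup_m\mathcal A_m$. Constants $C$ may depend on $m$ and the fixed data, but never on the integers $n$ and $N$ below.

**Lemma 1.** *For every $n\ge2$, the set $\mathcal A_m$ is a union of at most $n^{Cn}$ sets of diameter at most $C/n$.*

*Proof.* Cut the ball of radius $m$ in $(E,\|\cdot\|_{r+1})$ into at most $n^C$ cells of $H^{r+1}$-diameter at most $1/n$. Put $t_j=jT/n$. Classify the pairs $(u,\eta)$ satisfying (1) and (4) according to the cells that contain the $n$ vectors $\int_0^{t_j}\eta\,dt$, $1\le j\le n$. There are at most $n^{Cn}$ classes.

For two pairs $(u,\eta)$ and $(u',\eta')$ in the same class, set

$$
z(t)=\int_0^t\Pi(\eta-\eta')\,d\tau,\qquad y=u-u'-z.
$$

Then $\|z(t_j)\|_{r+1}\le1/n$. On $I_j=[t_{j-1},t_j]$ we therefore have $\|z\|_{r+1}\le 1/n+\int_{I_j}\|\eta-\eta'\|_{r+1}\,d\tau$. Integrating over $I_j$ and summing over $j$ gives

$$
\int_0^T\|z\|_{r+1}\,dt\le\frac{T(1+2m)}{n}.
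$$

By (3), $y(0)=0$ and

$$
-\dot y=B(u,u)-B(u',u')=B(u,y)+B(u,z)+B(y+z,u').
$$

The right side is bounded in $H^r$, so $y$ is Lipschitz in time with values in $H^r$. Take the $H^r$ scalar product with $y$. By (2) and (4),

$$
\frac{d}{dt}\|y\|_r^2\le C\|y\|_r\bigl(\|y\|_r+\|z\|_{r+1}\bigr)\quad\text{for a.e. }t.
$$

Gronwall's inequality gives $\|y(T)\|_r\le C\int_0^T\|z\|_{r+1}\,dt\le C/n$. Since also $\|z(T)\|_r\le1/n$, we obtain $\|u(T)-u'(T)\|_r\le C/n$. ∎

### Step 2. A random field rarely hits a small set

Fix $q$ with $\alpha<q<r+d$. Fix a nonzero smooth divergence-free field $\varphi$ with compact support in $(0,2\pi)^d$, for example $(\partial_2\psi,-\partial_1\psi,0,\dots,0)$ for a scalar bump $\psi$. Let $\varepsilon_{N,\nu}=\pm1$ be independent fair signs. Define, on $[0,2\pi)^d$ and then periodically,

$$
\xi=\sum_{N=2,4,8,\dots}\xi_N,\qquad 
\xi_N(x)=N^{-q}\sum_{\nu\in\{0,\dots,N-1\}^d}\varepsilon_{N,\nu}\,\varphi(Nx-2\pi\nu). \tag{5}
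$$

The $N^d$ bumps of level $N$ have disjoint supports. Hence the derivatives of $\xi_N$ of order $j$ are bounded by $C_jN^{j-q}$, and so $\|\xi_N\|_{C^\alpha}\le CN^{\alpha-q}$. The series therefore converges in $C^\alpha_\sigma\subset H^r$, uniformly in the signs. In particular, $\xi$ is a continuous function of the signs and has compact range.

**Lemma 2.** *There is $c>0$ such that, for every $N=2,4,8,\dots$ and every closed set $S\subset H^r$ of diameter less than $cN^{r-q}$,*

$$
\mathbb P(\xi\in S)\le 0.9^{\,N^d}.
$$

*Proof.* Condition on all signs except the $M=N^d$ signs of level $N$. Suppose that two choices of these signs differ in $\theta M>0$ places. By disjointness of supports, the difference $f$ of the corresponding values of $\xi$ satisfies

$$
\|f\|_0=2\sqrt\theta\,N^{-q}\|\varphi\|_0,\qquad 
\|\nabla f\|_0=2\sqrt\theta\,N^{1-q}\|\nabla\varphi\|_0.
$$

Since $r>1$, Hölder's inequality for the Fourier coefficients gives $\|\nabla f\|_0^r\le\|f\|_r\|f\|_0^{r-1}$. Hence

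$$
\|f\|_r\ge 2c\sqrt\theta\,N^{r-q},\qquad c:=\|\nabla\varphi\|_0^r\,\|\varphi\|_0^{1-r}.
$$

If both values lie in $S$, it follows that $\theta<1/4$.

Fix one choice of the $M$ signs for which $\xi\in S$. (If there is none, the conditional probability is zero.) Let $X$ be the number of places where the random signs differ from this choice. By Markov's inequality, the conditional probability that $\xi\in S$ is at most

$$
\mathbb P(X<M/4)\le 2^{M/4}\,\mathbb E\,2^{-X}=\bigl(2^{1/4}\cdot\tfrac34\bigr)^M\le0.9^M. \qquad ∎
$$

### Step 3. The union bound

Choose $\beta$ with $q-r<\beta<d$, and put $n=\lceil N^\beta\rceil$. By Lemma 1, the set $\delta^{-1}(\overline{\mathcal A_m}-v)$ is covered by at most $n^{Cn}$ closed sets of diameter at most $C/(\delta n)$. Because $\beta>q-r$, this diameter is less than $cN^{r-q}$ for large $N$. Lemma 2 then gives

$$
\mathbb P\bigl(v+\delta\xi\in\overline{\mathcal A_m}\bigr)\le\exp\bigl(CN^\beta\log N\bigr)\cdot0.9^{\,N^d}.
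$$

Because $\beta<d$, the right side tends to $0$ as $N\to\infty$. So the probability is zero for every $m$. Taking the union over $m$ proves Theorem 2, and hence Theorem 1. ∎

## 4. Complements

Nothing in this section is needed for the proofs above.

**Remark 1 (the attainable set is meagre and shy).** Each set $\overline{\mathcal A_m}\cap C^\alpha_\sigma$ is closed in $C^\alpha_\sigma$, and by Step 3 it contains no ball. Step 3 also shows that all its translates are null for the compactly supported law of $\xi$. Thus $\mathcal A\cap C^\alpha_\sigma$ is both meagre in $C^\alpha_\sigma$ and shy in the sense of [HSY].

**Remark 2 (free final time).** If $h\in L^1_{\rm loc}([0,\infty);H^r)$, then Theorem 2 holds for the union of the attainable sets over all times.

To see this, let $\mathcal A_m$ consist of the values $u(\tau)$, where $\tau\le T:=m$ and $(u,\eta)$ satisfies (1) and (4) on $[0,\tau]$. Extend $\eta$ by zero to $[0,T]$. In Lemma 1, also record the integer part of $n\int_0^\tau(1+\|h\|_r)\,dt$. This multiplies the number of classes by $O(n)$. For two members of a class with $\tau\le\tau'$, the same estimate gives $\|y(\tau)\|_r\le C/n$, and

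$$
u(\tau)-u'(\tau')=y(\tau)+z(T)-\int_\tau^{\tau'}\bigl(\Pi h-B(u',u')\bigr)\,dt.
$$

Each term on the right is $O(1/n)$ in $H^r$. Steps 2 and 3 are unchanged.

The field $\xi$ has zero mean. Taking $d=3$, $r=k-1$ and $k+\gamma<\alpha<k+2$ therefore also recovers the result of [N] quoted in the introduction, for $0\le\gamma<2$.

**Remark 3 (the compactness obstruction fails).** The method of [BMS] places an attainable set inside a countable union of compact sets. In $C^{s+\gamma}$ this can be impossible.

Let $d=2$, $\gamma>0$ and $s,s+\gamma\notin\mathbb Z$. Take $T=2\pi$, $h=0$ and $u_0=(1,0)$. Let $E$ be spanned by $(0,e(x_1))$, where $e(x)=\sum_{j\ge1}2^{-js}\cos(2^jx)\in C^s$. The control $a(t)(0,e)$ produces the solution $u=(1,U)$, where

$$
U(t,x_1)=\int_0^ta(\tau)\,e(x_1-t+\tau)\,d\tau.
$$

For any $c_j\in\{0,1\}$, the choice $a(t)=\pi^{-1}\sum_jc_j2^{-j\gamma}\cos(2^jt)$ gives

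$$
U(T,x_1)=\sum_jc_j2^{-j(s+\gamma)}\cos(2^jx_1).
$$

These uncountably many states lie in $C^{s+\gamma}$. They are uniformly separated there, because $|k|^{s+\gamma}|\hat f_k|\le C\|f\|_{C^{s+\gamma}}$. So the attainable states in $C^{s+\gamma}$ do not even form a separable set.

## Appendix. Proofs of the two textbook facts

**The inequalities (2)** (classical; compare [K, KP]). Write $\langle k\rangle=(1+|k|^2)^{1/2}$. Since $r>d/2$, the Cauchy–Schwarz inequality gives $\sum_k|\hat f_k|\le C\|f\|_r$. By Young's inequality $\ell^1*\ell^2\subset\ell^2$,

$$
|\hat F_k|\le C\sum_{j+l=k}\bigl(\langle j\rangle^r+\langle l\rangle^r\bigr)|\hat f_j|\,|\hat g_l|\ \text{ for all }k
\quad\Longrightarrow\quad \|F\|_0\le C\|f\|_r\|g\|_r. \tag{6}
$$

For the first inequality, apply (6) to $F=\Lambda^r(a\cdot\nabla b)$, $f=a$ and $g=\Lambda b$, using $\langle j+l\rangle^r\le C(\langle j\rangle^r+\langle l\rangle^r)$.

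For the second, apply (6) to $F=\Lambda^r(a\cdot\nabla b)-a\cdot\nabla\Lambda^rb$, $f=\Lambda a$ and $g=b$. Its hypothesis holds because, by the mean value theorem,

$$
|l|\,\bigl|\langle j+l\rangle^r-\langle l\rangle^r\bigr|
\le C|l|\,|j|\bigl(\langle j\rangle+\langle l\rangle\bigr)^{r-1}
\le C\langle j\rangle\bigl(\langle j\rangle^r+\langle l\rangle^r\bigr).
$$

Since $a\in C^1$ is divergence-free and $\Lambda^rb\in H^1$, we have $(a\cdot\nabla\Lambda^rb,\Lambda^rb)_0=0$. As $\Pi b=b$, it follows that

$$
|(B(a,b),b)_r|=|(F,\Lambda^rb)_0|\le C\|a\|_{r+1}\|b\|_r^2.
$$

**The embedding $C^s\subset H^\rho$ for $0\le\rho<s$** (Bernstein's argument). Fix an integer $L>s$. The $L$-th difference of $f$ with step $1/K$ in the direction $x_j$ is bounded by $CK^{-s}\|f\|_{C^s}$. Its Fourier multiplier $(e^{ik_j/K}-1)^L$ is bounded away from zero on $K\le|k_j|<2K$. Parseval's identity therefore gives

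$$
\sum_{K\le\max_j|k_j|<2K}|\hat f_k|^2\le CK^{-2s}\|f\|_{C^s}^2.
$$

Multiply by $K^{2\rho}$ and sum over $K=1,2,4,\dots$. The remaining coefficient $\hat f_0$ is bounded by $\sup|f|$.
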